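\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[1]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\QED}{\mbox{}\hfill$\Box$}

\begin{document}

\title{Nonlinear stability of spine, fan and planar\\ magnetic reconnection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The solutions of Craig--Henton and Craig--Fabling are exact steady states
of incompressible magnetohydrodynamics in which a straining flow maintains
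a current layer through a magnetic null. They are standard models of fast
reconnection. Thin current layers are subject to tearing, and simulations
have suggested that such states become unstable at high Lundquist number.
We prove that, in the whole space, the viscous forms of these solutions are
nonlinearly asymptotically stable for every amplitude and all positive
values of the viscosity and resistivity, provided the background flow is
super-Alfv\'enic. Small localized three-dimensional perturbations of the
spine and fan solutions decay exponentially, at a rate independent of the
Lundquist number. Planar perturbations of the planar solution decay at
least like $t^{-1/2}$. No symmetry is assumed. The proof is based on a
pointwise majorant in Fourier space, which expresses that all interactions
with the layer are switched off once the flow has stretched the
perturbation along it.
\end{abstract}

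\section{Introduction}\label{sec.intro}

Magnetic reconnection takes place in thin layers of intense current, where
the transport of magnetic flux by the plasma is balanced by resistive
diffusion \cite{PF}. Few exact solutions of the equations of
magnetohydrodynamics (MHD) describe this balance. The best known family
starts with the annihilation layer of Sonnerup and Priest \cite{SP}. Craig
and Henton \cite{CH} added a background field with an X-point, and obtained
planar steady states which reconnect flux at any prescribed rate, however
small the resistivity. Viscosity was included in \cite{FC}. At a
three-dimensional null the same construction gives two types of solutions
\cite{CFHR,CF1}: the {\em fan} solutions, whose current is concentrated in
a sheet, and the {\em spine} solutions, whose current is concentrated in a
tube.

There are good reasons to doubt that these states are stable. Current
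sheets are prone to the tearing instability \cite{FKR}, and for Lundquist
numbers above $10^4$ or so a Sweet--Parker sheet is expected to break into
a chain of plasmoids \cite{LSC}. On the other hand, the outflow along a
sheet has long been known to have a stabilizing effect \cite{BSS}, which
Phan and Sonnerup \cite{PS} studied for the linearized planar annihilation
layer. The stability of the Craig--Henton solutions was examined
numerically by Hirose et al.~\cite{Hi}. They reported that the inflow
solutions are tearing unstable, although the background stabilizes the
sheet in some cases.

Less is known in three dimensions. Craig and Fabling \cite{CF2} followed
plane wave disturbances, for which the equations reduce to a linear system
in one space variable. The simulations in \cite{PBG} indicate that fan
sheets can form dynamically, while those of Wyper and Pontin \cite{WP}, for
a compressible plasma in a box, show a sheet at a null fragmenting at a
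Lundquist number near $2\cdot 10^4$. The rigorous stability theory of MHD
deals mostly with other backgrounds, such as uniform fields and shear
flows, see for instance \cite{BaSS,Li}. We know of no nonlinear stability
theorem for any of the reconnection solutions above, even at small
amplitude.

We show here that the fan, spine and planar solutions are asymptotically
stable at {\em every} Lundquist number. In the whole space, tearing of
these layers is therefore a transient phenomenon, and it can destroy them
only if the disturbance exceeds a positive threshold.

The velocity $U$, the magnetic field $B$ and the total pressure $P$ satisfy
\begin{equation}\label{eq.MHD}
\begin{split}
 \partial_t U + (U\cdot\nabla)U - (B\cdot\nabla)B + \nabla P
   \,&=\, \nu\Delta U~, \qquad \nabla\cdot U \,=\, 0~,\\
 \partial_t B + (U\cdot\nabla)B - (B\cdot\nabla)U
   \,&=\, \eta\Delta B~, \qquad \nabla\cdot B \,=\, 0~,
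\end{split}
\end{equation}
in $\R^n$, where $n=2$ or $3$, and where the viscosity $\nu$ and the
resistivity $\eta$ are positive. The straining flow is $Mx$, with $M$
symmetric, invertible and of trace zero. After a rotation and a rescaling
we can write $x=(y,z)\in\R^p\times\R^q$ and
\[
 M \,=\, \begin{pmatrix} -A & 0\\ 0 & S\end{pmatrix}~, \qquad
 A \,=\, {\rm diag}(a_i)~, \quad S \,=\, {\rm diag}(s_j)~, \qquad
 \sum_i a_i \,=\, \sum_j s_j \,=\, 1~,
\]
where all $a_i$ and $s_j$ are positive. We put $a=\max a_i$ and
$s=\min s_j$. The three possibilities $(p,q)=(1,1)$, $(1,2)$, $(2,1)$ are
the planar, fan and spine geometries. The steady states under study are
\begin{equation}\label{def.steady}
 U_* \,=\, Mx + (0,V(y))~, \qquad B_* \,=\, \lambda Mx + (0,Y(y))~, \qquad
 P_* \,=\, -\tfrac12(1-\lambda^2)|Mx|^2~,
\end{equation}
with profiles $V,Y:\R^p\to\R^q$. We always assume that $|\lambda|<1$. This
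means that the background flow is super-Alfv\'enic, so that both families
of Alfv\'en waves are carried toward the layer.

The Fourier transform is normalized by
$w(x)=\int \hat w(\xi)e^{ix\cdot\xi}\dd\xi$, and $\xi=(l,k)$ is the
variable dual to $(y,z)$. We write $\jb\xi=(1+|\xi|^2)^{1/2}$ and
$\nu_0=\min(\nu,\eta)$. By a {\em reconnection solution} we mean a steady
solution of the form \eqref{def.steady} such that, for some $\alpha\ge0$,
\begin{equation}\label{def.alpha}
 |\hat V(l)| + |\hat Y(l)| \,\le\, \alpha\,|l|^{s-1}e^{-\nu_0|l|^2/8}~,
 \qquad l\in\R^p\setminus\{0\}~.
\end{equation}
The next lemma, proved in Section~\ref{subsec.steady}, provides such
solutions for all values of the parameters.

\begin{lem}\label{lem.steady}
Let $g$ be a bounded measurable map from the unit sphere of $\R^p$ to
$\C^q$, with $g(-l_0)=\overline{g(l_0)}$. There is a reconnection solution
such that, for $|l_0|=1$ and $1\le j\le q$,
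\[
 \lim_{\tau\to-\infty} e^{(1-s_j)\tau}\,(\hat V_j,\hat Y_j)(e^{\tau A}l_0)
 \,=\, (\lambda,1)\,g_j(l_0)~.
\]
In the planar case its electric field $E=\eta Y'+y(Y-\lambda V)$ is the
constant $-2(1-\lambda^2)\Im g(1)$.
\end{lem}

These are the viscous forms of the solutions in \cite{SP,CH,CF1}. For
example, if $p=1$ and we set $\nu=0$, the construction gives $V=\lambda Y$
and
$\hat Y_j=g_j(l/|l|)\,|l|^{s_j-1}\exp(-\eta l^2/(2-2\lambda^2))$, which are
the usual Dawson and Kummer profiles. The reconnection rate $E$ can be
chosen independently of $\eta$, and the Lundquist number
$\|Y\|_{L^\infty}^2/\eta$ takes arbitrarily large values.

We look for solutions $U=U_*+u$, $B=B_*+b$, $P=P_*+\pi$. Initial
perturbations are taken in the space $\X$ of pairs of real divergence-free
fields in $L^2(\R^n)$ with
\[
 \|(u,b)\|_\X \,=\, \mathop{\rm ess\,sup}_{\xi\in\R^n}\,\jb\xi^7
 \bigl(|\hat u(\xi)|+|\hat b(\xi)|\bigr) \,<\, \infty~.
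\]
This norm is controlled by that of $W^{7,1}(\R^n)$. A distributional
solution is called {\em admissible} if $\jb\xi^2\hat u$, $\jb\xi^2\hat b$
and $\widehat{\nabla\pi}$ belong to
$L^\infty_{loc}([0,\infty);L^1(\R^n))$. Our main result concerns the fan
and spine geometries.

\begin{thm}\label{thm.3D}
Let $n=3$ and $|\lambda|<1$. There exists $\mu>0$, depending only on $M$
and $\lambda$, with the following property. For all $\nu,\eta>0$ and every
reconnection solution $(U_*,B_*)$, there are $\delta,C>0$ such that, if
$\|(u_0,b_0)\|_\X\le\delta$, then \eqref{eq.MHD} has a unique global
admissible solution with initial data $(U_*+u_0,B_*+b_0)$, and
\begin{equation}\label{est.3D}
 \|(u,b)(t)\|_{W^{1,\infty}} \,\le\, C\,e^{-\mu t}\,\|(u_0,b_0)\|_\X~,
 \qquad t\ge0~.
\end{equation}
\end{thm}

In the plane the rates of stretching and compression coincide. This is a
borderline situation, and the decay we obtain is slower.

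\begin{thm}\label{thm.2D}
If $n=2$, Theorem~\ref{thm.3D} holds with \eqref{est.3D} replaced by
\begin{align}
 \|(u,b)(t)\|_{W^{1,\infty}} \,&\le\, C(1+t)^{-1/2}\|(u_0,b_0)\|_\X~,
 \label{est.2D1}\\
 \|(u_y,b_y)(t)\|_{L^\infty} + \|\partial_z(u,b)(t)\|_{L^\infty}
 \,&\le\, C\,e^{-\mu t}\,\|(u_0,b_0)\|_\X~, \label{est.2D2}
\end{align}
where $u_y,b_y$ are the components normal to the layer.
\end{thm}

In particular the current density converges uniformly to that of the steady
state. If $\lambda\ne0$, the map $B_*$ is a bi-Lipschitz bijection of
$\R^n$, and so is $B(t)$ when $\delta$ is small. The field then has exactly
one null at all times, so the splitting of the null which signals tearing
in \cite{WP} does not occur. There is no conflict with the simulations,
which involve boundaries and disturbances of finite size. Indeed, for fixed
$M,\lambda,\nu,\eta$ our proof only gives
$\delta\ge\exp(-C(1+\alpha)^{4+2/s})$, which leaves room for very strong
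transient growth.

To describe the argument, we use the Els\"asser variables $w^\pm=u\pm b$,
$W^\pm=V\pm Y$, and the constants
\[
 c_\pm \,=\, 1\mp\lambda~, \qquad c_0 \,=\, 1-|\lambda|~, \qquad
 \nu_\pm \,=\, \tfrac12(\nu\pm\eta)~.
\]
Note that $c_0\le c_\pm<2$ and $\nu_+-|\nu_-|=\nu_0$. The perturbation
satisfies
\begin{equation}\label{eq.w}
\begin{split}
 \partial_t w^\pm &+ c_\pm(Mx\cdot\nabla)w^\pm + c_\mp Mw^\mp + \nabla\pi
 - \Delta(\nu_+w^\pm+\nu_-w^\mp)\\
 &=\, -(W^\mp\cdot\nabla_z)w^\pm - (w_y^\mp\cdot\nabla_y)(0,W^\pm)
 - (w^\mp\cdot\nabla)w^\pm~.
\end{split}
\end{equation}
The coefficients depend on $z$ only through the dilation $Sz\cdot\nabla_z$,
so each derivative in $z$ brings additional damping. Gallay and Maekawa
\cite{GM} showed, for the Burgers vortex, that such damping can overcome a
background of any size, and we rely on the same principle. Every term on
the right of \eqref{eq.w} contains either $\nabla_z$ or the transverse
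component $w_y$. We shall see that both cost a positive power of $|k|$, and
$|k|$ decreases exponentially along the characteristics. The cumulative
effect of these terms can thus be absorbed in a bounded weight, in the
manner of Alinhac's ghost weight \cite{Al}.

The background field causes the remaining difficulties. When
$\lambda\ne0$, the fields $w^+$ and $w^-$ are dilated at different rates,
so the evolution has no exact commutation relation with $\nabla_z$, and one
cannot follow a single wave number. Moreover the pressure creates currents
far from the layer, and these are amplified on their way back. We control
this process by a pointwise majorant for $\hat w^\pm$. Fourier majorants
were used for the Navier--Stokes equations by Le Jan and Sznitman
\cite{LS}. Ours depends on time, and is built in Sections~\ref{sec.pre}
and~\ref{sec.linear} from a solution of the Goldstein--Kac telegraph system
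\cite{Ka}. In Section~\ref{sec.nonlinear} it yields global existence,
together with exponential decay of the right-hand side of \eqref{eq.w}. The
decay of $w^\pm$ itself is derived in Section~\ref{sec.decay}. It follows
from a weighted $L^1$ estimate when $n=3$, and from a cancellation between
the two Els\"asser fields when $n=2$.

\medskip\noindent{\bf Remark.} Positive viscosity is essential in our
proof, and we make no claim for $|\lambda|\ge1$. Three-dimensional
perturbations of the planar solution correspond to a singular matrix $M$
and are not covered. We have not tried to optimize $\delta$ or the decay
rates.

\section{Preliminaries}\label{sec.pre}

Until further notice, constants denoted by $C,C_0,C_1$ depend only on
$M,\lambda,\nu,\eta$. In particular they are independent of $\alpha$.

\subsection{The equations in Fourier variables}\label{subsec.fourier}

Let $f^\pm=\hat w^\pm$, let $\Pi$ be the orthogonal projection onto
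$\xi^\perp$, and set
\[
 \DD \,=\, -M\xi\cdot\nabla_\xi \,=\, Al\cdot\nabla_l - Sk\cdot\nabla_k~,
 \qquad \LL^\pm \,=\, \partial_t + c_\pm\DD + \nu_+|\xi|^2~.
\]
Then $\xi\cdot f^\pm=0$, and \eqref{eq.w} gives
\begin{equation}\label{eq.f}
 (\partial_t + c_\pm\Pi\DD + \nu_+|\xi|^2)f^\pm \,=\,
 -\nu_-|\xi|^2f^\mp - c_\mp\Pi Mf^\mp + \Pi\phi^\pm(f)~,
\end{equation}
where $\phi=\phi_1+\phi_2+\phi_3$ and, with $\xi''=(l'',k'')=\xi-\xi'$,
\begin{align*}
 \phi_1^\pm(\xi) \,&=\, -i\int \bigl(k\cdot\hat W^\mp(l'')\bigr)
   f^\pm(l',k)\dd l'~,\\
 \phi_2^\pm(\xi) \,&=\, -i\int \bigl(l''\cdot f_y^\mp(l',k)\bigr)
   \bigl(0,\hat W^\pm(l'')\bigr)\dd l'~,\\
 \phi_3^\pm(\xi) \,&=\, -i\int \bigl(\xi''\cdot f^\mp(\xi')\bigr)
   f^\pm(\xi'')\dd\xi'~.
\end{align*}
Conversely, a solution of \eqref{eq.f} with $\xi\cdot f^\pm=0$ and
$\jb\xi^2f\in L^\infty_{loc}L^1$ gives an admissible solution, whose
pressure is defined by
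$i|\xi|^2\hat\pi=\xi\cdot\phi^\pm-M\xi\cdot(c_+f^++c_-f^-)$. This
expression does not depend on the sign, because $(w\cdot\nabla)\tilde w$
and $(\tilde w\cdot\nabla)w$ have the same divergence when $w$ and
$\tilde w$ are divergence-free.

Equations and inequalities involving $\partial_t+c_\pm\DD$ are understood
along almost every characteristic $t\mapsto e^{-c_\pm tM}\xi$. These flows
preserve Lebesgue measure. For fields orthogonal to $\xi$ we have
$\Pi\DD f=\DD f-\xi(M\xi\cdot f)/|\xi|^2$, and the corresponding linear
ordinary differential equation preserves both the constraint and the length
of $f$. Hence, if the left-hand side of \eqref{eq.f} equals a given field
$\psi^\pm\perp\xi$, then $f^\pm$ is determined by its initial value and
\begin{equation}\label{est.kato}
 \LL^\pm|f^\pm| \,\le\, |\psi^\pm|~.
\end{equation}
For pairs we write $|f|=|f^+|+|f^-|$.

To measure the frequency along the layer we use
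\[
 [k] \,=\, \sum_j|k_j|^{1/s_j}~, \qquad
 \rho(k) \,=\, \frac{[k]}{1+[k]}~.
\]
Since $\DD[k]=-[k]$, we have
\begin{equation}\label{est.rho}
 \DD\rho \,=\, -\rho(1-\rho)~, \quad \min(1,|k|) \,\le\, C\rho^s~, \quad
 \rho(k'+k'') \,\le\, C_0\max\bigl(\rho(k'),\rho(k'')\bigr)~,
\end{equation}
with $C_0\ge1$. As $\sum s_j=1$, the measure of $\{[k]\le r\}$ is
proportional to $r$. In particular $\rho^{-\kappa}$ is locally integrable
for $\kappa<1$.

We fix, once and for all, an exponent $\theta=\theta(M,\lambda)>0$ such
that
\begin{equation}\label{def.theta}
 \theta \,\le\, s/2~, \qquad\hbox{and}\qquad
 \theta \,\le\, (1-a)c_0^2/20 \quad\hbox{if } p=2~.
\end{equation}
We also set
\[
 \beta \,=\, \theta/2~, \qquad \gamma \,=\, c_0\beta~, \qquad
 m(\xi) \,=\, \rho(k)^\theta\bigl(\jb l/|l|\bigr)^{\theta/s}~.
\]
The transverse part of $f^\pm$ is decomposed as
$f^\pm_y=f^\pm_\parallel{\bf e}+f^\pm_\perp{\bf e}^\perp$, where
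${\bf e}=l/|l|$ and the second term is absent if $p=1$. Incompressibility
gives $|l|f^\pm_\parallel=-k\cdot f^\pm_z$, so that by \eqref{est.rho}
\begin{equation}\label{est.parallel}
 |f^\pm_\parallel| \,\le\, \min(1,|k|/|l|)^{\theta/s}\,|f^\pm|
 \,\le\, Cm\,|f^\pm|~.
\end{equation}

\subsection{A comparison function}\label{subsec.h}

Let $v^\pm(t,T)$ be the bounded solution, for $t\ge0$ and $T\in\R$, of the
telegraph system
\begin{equation}\label{eq.telegraph}
 (\partial_t+c_\pm\partial_T)v^\pm \,=\, c_\mp v^\mp - c_\pm v^\pm~,
 \qquad v^\pm(0,T) \,=\, \frac{c_\mp}{\cosh(\beta T)}~.
\end{equation}
For $k\ne0$ we define
\[
 h^\pm(t,k) \,=\, \frac1{\rho(k)}\,v^\pm\Bigl(t,\log\frac1{\rho(k)}\Bigr)~,
 \qquad h \,=\, h^++h^-~.
\]

\begin{lem}\label{lem.h}
The integral of $h(t,\cdot)$ over any ball of radius one is bounded,
uniformly in $t$ and in the ball. Furthermore,
\begin{gather}
 \tfrac14c_0h \,\le\, h^\pm \,\le\, h~, \quad
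 |\partial_th|+|\DD h| \,\le\, 2h~, \quad
 (\partial_t+c_\pm\DD)h^\pm \,\ge\, c_\mp h^\mp-4\rho h~, \label{est.h1}\\
 h(0,k) \,\ge\, \rho^{\beta-1}~, \qquad
 h(t,k) \,\le\, 4\min\bigl(e^{2\beta t}\rho^{\beta-1},\,
 e^{-\gamma t}\rho^{-\beta-1}\bigr)~. \label{est.h2}
\end{gather}
Finally, if $k=k'+k''$, then at each time
\begin{equation}\label{est.h3}
 \rho(k')^\theta h(k')h(k'') \,\le\,
 C\rho(k)^\theta h(k)\bigl(h(k')+h(k'')\bigr)~.
\end{equation}
\end{lem}

\noindent{\bf Proof.} The coupling in \eqref{eq.telegraph} is nonnegative,
so the system preserves positivity. Applying this to the solutions
$(\beta+\partial_T)v^\pm$ and $(\beta-\partial_T)v^\pm$, we get
$|\partial_Tv^\pm|\le\beta v^\pm$. The sum $v=v^++v^-$ satisfies
$\partial_tv=-\partial_T(c_+v^++c_-v^-)$. Thus $|\partial_tv|\le2\beta v$,
and $\int v\dd T$ is conserved. The pair $2c_\mp e^{\beta T-\gamma t}$ is a
supersolution, so that $v\le4e^{\beta T-\gamma t}$. Together with the form
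of the initial data, these bounds give \eqref{est.h2}.

Since $c_++c_-=2$ and $\beta\le1/4$, the ratio $r^\pm=v^\pm/v$ satisfies
\[
 (\partial_t+c_\pm\partial_T)r^\pm \,\ge\, c_\mp-4r^\pm~, \qquad
 r^\pm(0,T) \,=\, c_\mp/2~.
\]
Hence $r^\pm\ge c_0/4$. The rest of \eqref{est.h1} follows from the
identity $\DD h^\pm=(1-\rho)\rho^{-1}(v^\pm+\partial_Tv^\pm)$ and from
\eqref{eq.telegraph}. The integral of $h$ over $\{[k]\le1\}$ is at most
$C\int v\dd T$, and on the complement $h$ is bounded by \eqref{est.h2}.
This proves the first assertion.

As functions of $T=\log(1/\rho)$, both $h$ and $\rho^\theta h$ have
logarithmic derivatives in $[0,2]$. If $\rho(k')\ge\rho(k)/C_0$, it follows
that $\rho(k')^\theta h(k')\le C_0^2\rho(k)^\theta h(k)$. Otherwise
$\rho(k')\le\rho(k)$, and \eqref{est.rho} forces
$\rho(k'')\ge\rho(k)/C_0$, so that $h(k'')\le C_0^2h(k)$. In both cases
\eqref{est.h3} holds. \QED

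\section{Linear estimates}\label{sec.linear}

\subsection{Construction of a majorant}

Given $\Lambda_1,\Lambda_2>0$, we define
\[
 G \,=\, \jb\xi^{-9}\exp\bigl(-\Lambda_1\jb l^{-2}-\Lambda_2\rho^\theta
 \bigr)~, \qquad H^\pm \,=\, (h^\pm+|\xi|^2h)\,G~, \qquad
 H \,=\, \jb\xi^2hG~.
\]
The two functions $H^\pm$ are nearly equal at high frequencies. This is
what allows us to treat the cross diffusion when $\nu\ne\eta$. We have
\begin{equation}\label{est.H}
 \tfrac14c_0H \,\le\, H^\pm \,\le\, H~, \qquad
 e^{-\Lambda_1-\Lambda_2}\,h\jb\xi^{-7} \,\le\, H \,\le\, h\jb\xi^{-7}~.
\end{equation}

\begin{prop}\label{prop.super}
There exists $\Lambda_1=\Lambda_1(M,\lambda,\nu,\eta)$ such that, for every
$K\ge1$, one can choose $\Lambda_2\le CK^{2+1/s}$ for which
\begin{equation}\label{est.super1}
 \LL^\pm H^\pm - \bigl(c_\mp+|\nu_-||\xi|^2\bigr)H^\mp \,\ge\,
 \Bigl(\frac{\nu_0}4|\xi|^2+K\rho^\theta\jb\xi\Bigr)H~.
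\end{equation}
If $p=2$, we also have, with $C$ independent of $K$,
\begin{equation}\label{est.super2}
 \LL^\pm(mH^\pm) - \bigl(ac_\mp+|\nu_-||\xi|^2\bigr)mH^\mp \,\ge\,
 C^{-1}\jb\xi\,mH~.
\end{equation}
\end{prop}

\noindent{\bf Proof.} Let $\mathcal E^\pm$ be the left-hand side of
\eqref{est.super1}. Then
\begin{align*}
 \mathcal E^\pm/G \,=\,{}& \bigl((\partial_t+c_\pm\DD)h^\pm-c_\mp h^\mp
 \bigr) + (\partial_t+c_\pm\DD-c_\mp)(|\xi|^2h)
 + |\xi|^2(\nu_+h^\pm-|\nu_-|h^\mp)\\
 &+ \nu_0|\xi|^4h + c_\pm(h^\pm+|\xi|^2h)\,\DD\log G~.
\end{align*}
By \eqref{est.h1} the first line is at least $-C(\rho+|\xi|^2)h$. Moreover
\[
 \DD\log G \,\ge\, -\frac{9|\xi|^2}{\jb\xi^2}
 + 2\Lambda_1\frac{l\cdot Al}{\jb l^4}
 + \theta\Lambda_2\rho^\theta(1-\rho)~.
\]
We now use $|\xi|^4\jb\xi^{-2}=|\xi|^2-|\xi|^2\jb\xi^{-2}$ and
$|\xi|^2\jb\xi^{-2}\le|l|^2\jb l^{-2}+C\rho^\theta$. This gives, with $C_1$
independent of $\Lambda_1,\Lambda_2$,
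\[
 \frac{\mathcal E^\pm}H \,\ge\, \nu_0|\xi|^2
 - C_1\Bigl(\frac{|l|^2}{\jb l^2}+\rho^\theta\Bigr)
 + \frac1{C_1}\Bigl(\Lambda_1\frac{|l|^2}{\jb l^4}
 + \Lambda_2\rho^\theta(1-\rho)\Bigr)~.
\]
Take $\Lambda_1=C_1^3/(2\nu_0)$. By Young's inequality, the term
$C_1|l|^2\jb l^{-2}$ is absorbed by $\nu_0|l|^2/2$ and the term containing
$\Lambda_1$. It remains to arrange that
\[
 \frac{\nu_0}4|\xi|^2 + \frac{\Lambda_2}{C_1}\,\rho^\theta(1-\rho)
 \,\ge\, (C_1+K)\rho^\theta\jb\xi~.
\]
The first term suffices when $|\xi|\ge CK$, for a suitable $C$. In the
remaining region $(1-\rho)^{-1}=1+[k]\le CK^{1/s}$, so the second term
suffices if $\Lambda_2$ is a large multiple of $K^{2+1/s}$.

If $p=2$, then $s=1$ and $\DD\log m\ge-2\theta$. By \eqref{def.theta} and
\eqref{est.H}, the left-hand side of \eqref{est.super2} equals
\[
 m\bigl(\mathcal E^\pm+(1-a)c_\mp H^\mp+c_\pm H^\pm\DD\log m\bigr)
 \,\ge\, m\Bigl(\frac{\nu_0}4|\xi|^2+5\theta-4\theta\Bigr)H~,
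\]
and \eqref{est.super2} follows. \QED

\subsection{Interaction with the current layer}

From now on $\Lambda_1$ is fixed. Given $\varepsilon>0$ and $K_0\ge1$, let
$\KK$ be the set of measurable pairs $f^\pm(t,\xi)$ which are orthogonal to
$\xi$, satisfy $f^\pm(t,-\xi)=\overline{f^\pm(t,\xi)}$, and obey
\begin{equation}\label{def.K}
 |f^\pm| \,\le\, \varepsilon H^\pm~, \qquad
 |f^\pm_\perp| \,\le\, \varepsilon K_0\,mH^\pm
\end{equation}
almost everywhere. The second condition is void if $p=1$. In view of
\eqref{est.parallel},
\begin{equation}\label{est.fy}
 |f_y| \,\le\, CK_0\,\varepsilon\,mH \qquad\hbox{for } f\in\KK~.
\end{equation}

\begin{lem}\label{lem.layer}
For $f\in\KK$ we have
\[
 |\phi_1| \,\le\, C\alpha\,\varepsilon\rho^\theta\jb\xi H~, \qquad
 |\phi_2| \,\le\, C\alpha K_0\,\varepsilon\rho^\theta H~,
\]
where $C$ does not depend on $\Lambda_2$.
\end{lem}

\noindent{\bf Proof.} The convolutions in $\phi_1,\phi_2$ leave $k$
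unchanged, and so does not affect the factor containing $\Lambda_2$. More
precisely, $H(t,l',k)\le C\jb{l-l'}^7H(t,l,k)$ uniformly in $\Lambda_2$.
Since $|k|\le C\rho^\theta\jb\xi$, the first bound follows from
$\int\jb l^7|\hat W|\dd l\le C\alpha$. The second follows from
\eqref{est.fy} and
\[
 \sup_l\int\jb{l-l'}^7\,|l-l'|\,|\hat W(l-l')|\,
 \bigl(\jb{l'}/|l'|\bigr)^{1/2}\dd l' \,\le\, C\alpha~.
\]
Both integral bounds are consequences of \eqref{def.alpha}. \QED

\section{Nonlinear stability}\label{sec.nonlinear}

The quadratic term also gains the factor $\rho^\theta$.

\begin{lem}\label{lem.quadratic}
For $f\in\KK$ we have
$|\phi_3|\le CK_0e^{\Lambda_2}\varepsilon^2\rho^\theta\jb\xi H$.
\end{lem}

\noindent{\bf Proof.} By \eqref{est.rho} and \eqref{est.fy},
\[
 |\xi''\cdot f^\mp(\xi')| \,\le\, |l''||f_y(\xi')|+|k''||f(\xi')|
 \,\le\, CK_0\varepsilon\bigl(m(\xi')+\rho(k'')^\theta\bigr)
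 \jb{\xi''}H(\xi')~.
\]
We apply \eqref{est.H}, then \eqref{est.h3} and the same inequality with
$k'$ and $k''$ exchanged. This gives
\[
 |\phi_3(\xi)| \,\le\, CK_0\varepsilon^2\rho(k)^\theta h(k)
 \int\Bigl(\frac{\jb{l'}}{|l'|}\Bigr)^{1/2}\,
 \frac{h(k')+h(k'')}{\jb{\xi'}^6\jb{\xi''}^6}\dd\xi'~.
\]
By Lemma~\ref{lem.h}, the function
$(\jb{l'}/|l'|)^{1/2}(h(k')+h(k''))$ has uniformly bounded integrals over
unit cubes. Since
$\jb{\xi'}^{-6}\jb{\xi''}^{-6}\le
C\jb\xi^{-6}(\jb{\xi'}^{-6}+\jb{\xi''}^{-6})$, summation over such cubes
bounds the integral by $C\jb\xi^{-6}$. We conclude using \eqref{est.H}
again. \QED

\begin{prop}\label{prop.global}
There exists $\delta\ge\exp(-C(1+\alpha)^{4+2/s})$ such that, if
$\|(u_0,b_0)\|_\X\le\delta$, there is a unique global admissible solution.
For some $C_\alpha>0$ it satisfies
\begin{align}
 |f| + m^{-1}|f_y| \,&\le\, C_\alpha\|(u_0,b_0)\|_\X\,h\jb\xi^{-7}~,
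 \label{est.global1}\\
 |\phi| \,&\le\, C_\alpha\|(u_0,b_0)\|_\X\,e^{-\gamma t}\rho^{\beta-1}
 \jb\xi^{-6}~. \label{est.global2}
\end{align}
\end{prop}

\noindent{\bf Proof.} For $f\in\KK$, let $\tilde f=\Phi(f)$ be the solution
of \eqref{eq.f} in which the right-hand side is evaluated at $f$, with
initial data $f_0^\pm=\hat u_0\pm\hat b_0$. We choose the parameters in the
following order. First $K_0$ is a large multiple of $1+\alpha$, next $K$ is
a large multiple of $(1+\alpha)K_0$, and then $\Lambda_2$ is given by
Proposition~\ref{prop.super}. By \eqref{est.h2} and \eqref{est.H} we have
$\rho^\theta H^\pm\ge C^{-1}e^{-\Lambda_2}\jb\xi^{-7}$ at $t=0$. As
$\rho^\theta\le\min(1,m)$, the initial data satisfy \eqref{def.K} if we put
$\varepsilon=Ce^{\Lambda_2}\|(u_0,b_0)\|_\X$. Finally we require
\[
 K_0\,e^{\Lambda_2}\varepsilon \,\le\, 1~.
\]
This defines $\delta$ and gives the stated lower bound.

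We claim that $\Phi$ maps $\KK$ into itself. Lemmas~\ref{lem.layer}
and~\ref{lem.quadratic} give $|\phi|\le\varepsilon K\rho^\theta\jb\xi H$.
Since $\|M\|\le1$, we deduce from \eqref{est.kato} and \eqref{est.super1}
that $\LL^\pm|\tilde f^\pm|\le\varepsilon\LL^\pm H^\pm$. Integration along
the characteristics yields $|\tilde f^\pm|\le\varepsilon H^\pm$.

If $p=2$, we must also estimate $\tilde f^\pm_\perp$. The vector
$({\bf e}^\perp,0)$ is orthogonal to $\xi$ and to $\phi_2^\pm$, and
$\DD{\bf e}^\perp=-({\bf e}^\perp\cdot A{\bf e}){\bf e}$. Taking the scalar
product of the equation with this vector, we find
\[
 \LL^\pm\tilde f^\pm_\perp \,=\,
 \bigl(c_\mp{\bf e}^\perp\cdot A{\bf e}^\perp-\nu_-|\xi|^2\bigr)f^\mp_\perp
 + ({\bf e}^\perp\cdot A{\bf e})\bigl(c_\mp f^\mp_\parallel
 - c_\pm\tilde f^\pm_\parallel\bigr) + (\phi_1^\pm+\phi_3^\pm)_\perp~.
\]
By \eqref{est.parallel} and the bounds already obtained,
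\[
 \LL^\pm|\tilde f^\pm_\perp| \,\le\,
 \varepsilon K_0\bigl(ac_\mp+|\nu_-||\xi|^2\bigr)mH^\mp
 + C(1+\alpha)\,\varepsilon\jb\xi\,mH~.
\]
The last term does not contain $K_0$, because $\phi_2$ is absent. By
\eqref{est.super2} and the choice of $K_0$, the right-hand side is at most
$\varepsilon K_0\LL^\pm(mH^\pm)$. This proves the claim.

Next, for $L>0$ we equip $\KK$ with the distance defined by
\[
 \|f\|_L \,=\, \int_0^\infty\!\!\int e^{-Lt}\,(L+\nu_+|\xi|^2)\,|f|
 \dd\xi\dd t~.
\]
As $\sup_t\int\jb\xi^3H\dd\xi<\infty$, this makes $\KK$ a complete metric
space. Young's convolution inequality gives
$\|\phi(f)-\phi(f')\|_{L^1}\le C_\alpha\|\jb\xi(f-f')\|_{L^1}$ for
$f,f'\in\KK$. We apply \eqref{est.kato} to $\Phi(f)-\Phi(f')$, multiply by
$e^{-Lt}$ and integrate, to obtain
\[
 \|\Phi(f)-\Phi(f')\|_L \,\le\, \int_0^\infty\!\!\int e^{-Lt}
 \bigl(|\nu_-||\xi|^2+C_\alpha\jb\xi\bigr)|f-f'|\dd\xi\dd t~.
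\]
Since $|\nu_-|<\nu_+$, the map $\Phi$ is a strict contraction when $L$ is
large. Its fixed point is an admissible solution. The same estimate on a
bounded time interval shows that any two admissible solutions with the same
data coincide. Finally \eqref{est.global1} follows from \eqref{def.K} and
\eqref{est.fy}, and \eqref{est.global2} follows from the bound on $\phi$
above, because $\rho^\theta h\le4e^{-\gamma t}\rho^{\beta-1}$. \QED

\medskip
Proposition~\ref{prop.global} already gives Lyapunov stability in
$W^{1,\infty}$. It also shows that
\[
 |f_y|+|k||f| \,\le\, C_\alpha\|(u_0,b_0)\|_\X\,e^{-\gamma t}
 \rho^{\beta-1}\bigl(\jb l/|l|\bigr)^{1/2}\jb\xi^{-6}~.
\]
Integrating in $\xi$, we obtain \eqref{est.2D2} with $\mu=\gamma$.

\section{Large time behavior}\label{sec.decay}

In this section $f$ is the solution given by
Proposition~\ref{prop.global}. Constants may now depend on $\alpha$, and we
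write $\varepsilon$ for $\|(u_0,b_0)\|_\X$.

\subsection{Reduction to low frequencies}

Let $N(\xi)=\|\Pi M\Pi\|\le1$. Consider a positive weight $\chi(\xi)$ such
that $\DD\log\chi$ is bounded and
\begin{equation}\label{cond.chi}
 \int\chi\,\rho^{\beta-1}\jb\xi^{-5}\dd\xi \,<\, \infty~.
\end{equation}
By \eqref{est.global1} and \eqref{est.h2}, the integral
$\int\chi\jb\xi^2|f|\dd\xi$ is locally bounded in time. From \eqref{eq.f},
\eqref{est.kato} and \eqref{est.global2} we therefore get
\begin{equation}\label{est.L1}
 \frac{\rm d}{{\rm d}t}\int\chi|f|\dd\xi \,\le\, \sum_\pm\int
 \Bigl(c_\pm(\DD\log\chi+N)-\nu_0|\xi|^2\Bigr)\chi|f^\pm|\dd\xi
 + C\varepsilon e^{-\gamma t}~.
\end{equation}
Set $R=(5/\nu_0)^{1/2}$ and
\[
 I(t) \,=\, \int\jb\xi|f|\dd\xi~, \qquad
 J(t) \,=\, \int_{|\xi|\le R}|f|\dd\xi~.
\]
For $\chi=\jb\xi$ the expression in large parentheses in \eqref{est.L1} is
at most $4-\nu_0|\xi|^2$, hence
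\begin{equation}\label{est.IJ}
 I'(t) \,\le\, -I(t) + CJ(t) + C\varepsilon e^{-\gamma t}~.
\end{equation}
As $\|(u,b)\|_{W^{1,\infty}}\le CI$, it suffices to estimate $J$.

\subsection{The fan and spine solutions}

Let $n=3$, and put $\iota=1$ for the fan and $\iota=-1$ for the spine. The
matrix $\iota M$ has the simple eigenvalue $-1$, with eigenvector $e_*$,
and two eigenvalues in $(0,1)$. Define
$Q(\xi)=\iota\,\xi\cdot M\xi/|\xi|^2$. We can have $N(\xi)=1$ only if
$\xi\perp e_*$, and in that case $Q(\xi)>0$. By compactness, $N$ stays away
from $1$ on the set $\{|\xi|=1,\ Q\le0\}$. If $\kappa_1\in(0,\beta)$ is
small, we thus have $N-\kappa_1Q<1$ on the whole unit sphere, and there is
$\kappa_2\in(0,1/2)$ such that
\[
 N(\xi)-\kappa_1Q(\xi) \,\le\, 1-2\kappa_2 \qquad\hbox{for all }\xi\ne0~.
\]
Both exponents depend only on $M$ and $\lambda$. We choose
\[
 \chi(\xi) \,=\, [l]^{\kappa_2-1}\,|\xi|^{\iota\kappa_1}~, \qquad
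 \hbox{where}\quad [l] \,=\, \sum_i|l_i|^{1/a_i}~.
\]
Since $\DD[l]=[l]$, we have
$\DD\log\chi+N=\kappa_2-1-\kappa_1Q+N\le-\kappa_2$.

The function $[l]^{\kappa_2-1}$ has uniformly bounded integrals over unit
balls. Moreover $|\xi|^{\iota\kappa_1}$ is at most $\jb\xi$ for the fan,
and at most $\rho^{-\kappa_1}$ for the spine. Thus \eqref{cond.chi} holds.
We also have $\chi\ge C^{-1}$ for $|\xi|\le R$. This is clear for the
spine, and for the fan it follows from $[l]\le|\xi|$ and
$\kappa_1+\kappa_2<1$. Now \eqref{est.L1} gives
\[
 J(t) \,\le\, C\int\chi|f|\dd\xi \,\le\, C\varepsilon e^{-\mu t}~, \qquad
 \mu \,=\, \tfrac12\min(c_0\kappa_2,\gamma)~.
\]
Inserting this in \eqref{est.IJ}, we obtain Theorem~\ref{thm.3D}. \QED

\subsection{The planar solution}\label{subsec.planar}

When $n=2$, we have $N=1$ on both coordinate axes, and the preceding
argument breaks down. A disturbance with $|l|\ll|k|$ is amplified mainly
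through its velocity, and one with $|k|\ll|l|$ mainly through its magnetic
field. The decay comes from the fact that the conversion of the first type
into the second vanishes at zero temporal frequency.

In each open quadrant we use the coordinates $|l|=re^\tau$,
$|k|=re^{-\tau}$, so that $\DD=\partial_\tau$ and
$|\xi|^2=2r^2\cosh2\tau$. The operator $\Pi\DD$ annihilates the unit vector
$(-k,l)/|\xi|$, and $\Pi M$ multiplies it by $\tanh2\tau$. We identify
$f^\pm$ and $\Pi\phi^\pm$ with their components along this vector, and set
\[
 F^\pm \,=\, c_\pm|k|\min(t,1)f^\pm~, \qquad
 (\VV F)^\pm \,=\, \frac{\nu_+}{c_\pm}F^\pm+\frac{\nu_-}{c_\mp}F^\mp~.
\]
Then $F$ vanishes at $t=0$, and \eqref{eq.f} becomes
\begin{equation}\label{eq.F}
 c_\pm^{-1}\partial_tF^\pm + \partial_\tau F^\pm + F^\pm
 + \tanh(2\tau)F^\mp + |\xi|^2(\VV F)^\pm \,=\, \psi^\pm~,
\end{equation}
where $\psi=|k|(\min(t,1)\Pi\phi+{\bf 1}_{t<1}f)$. By
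Proposition~\ref{prop.global} and \eqref{est.h2},
\begin{equation}\label{est.psi}
 |\psi| \,\le\, C\varepsilon e^{-\gamma t}e^{-\beta|\log|k||}~, \qquad
 |F| \,\le\, C\varepsilon e^{-\gamma t}\rho^{-\beta}\jb k^{-6}~.
\end{equation}
Let $\bar c=(1-\lambda^2)^{-1}$, so that
$c_\pm^{-1}=\bar c(1\pm\lambda)$. The Laplace transform in time leads to
the system
\begin{equation}\label{eq.ODE}
 \partial_\tau X^\pm \,=\, -(1\pm\zeta)X^\pm - \tanh(2\tau)X^\mp
 - |\xi(\tau)|^2(\VV X)^\pm~,
\end{equation}
with a parameter $\zeta\in\C$. We denote its propagator from $\tau'$ to
$\tau$ by $\Psi(\tau,\tau')$. The cancellation mentioned above is the
factor $|\zeta|$ in the following estimate, which is established in
Section~\ref{subsec.propagator}.

\begin{prop}\label{prop.Psi}
Assume that $|\Re\zeta|\le1$, and set
\[
 \Gamma_0 \,=\, \frac{(\Im\zeta)^2}{4\,(2+(\Im\zeta)^2)}~, \qquad
 \Gamma \,=\, \frac12(\Re\zeta)^2-\Gamma_0~.
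\]
If $\tau'\le\tau$ and $|\xi(\tau)|\le R$, then, with $C$ independent of $r$
and $\zeta$,
\[
 |\Psi(\tau,\tau')| \,\le\, C\,e^{\Gamma(\tau-\tau')}
 \Bigl(\min(|\zeta|,1)+e^{-\beta\tau/4}+e^{\beta\tau'/4}\Bigr)~.
\]
\end{prop}

We now prove \eqref{est.2D1}. Let $T=\log(1/|k|)$, and let $T_0$ be a large
constant. By \eqref{est.global1} and \eqref{est.h2}, the region $T\le T_0$
contributes at most $C\varepsilon e^{-\gamma t}$ to $J(t)$. We therefore
fix $\xi$ with $|\xi|\le R$ and $T\ge T_0$, outside a null set. Take
$\sigma=\sigma_0+i\omega$, where $\omega\in\R$ and $\sigma_0$ is either
$T^{-1/2}$ or $-T^{-1/2}$. We may assume that $|\sigma_0|\le\gamma/2$. The
transforms $\tilde F=\int_0^\infty e^{-\sigma t}F\dd t$ and $\tilde\psi$
are then well defined, and with $\zeta=\lambda\bar c\sigma$ we have
\[
 \tilde F(\sigma,\tau) \,=\, \int_{-\infty}^\tau
 e^{-\bar c\sigma(\tau-\tau')}\,\Psi(\tau,\tau')\,
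 \tilde\psi(\sigma,\tau')\dd\tau'~.
\]
There is no contribution from $\tau'=-\infty$, because of the factor
$\jb k^{-6}$ in \eqref{est.psi}.

We use $\kappa=\log|k(\tau')|$ as integration variable. Thus
$\tau-\tau'=T+\kappa\ge0$ and $\tau=(T+\log|l|)/2$. If $T_0$ is large, we
find
\begin{align*}
 |e^{-\bar c\sigma(\tau-\tau')}| \,&\le\,
   e^{-\bar c\sigma_0T}e^{\beta|\kappa|/8}~,\\
 e^{\Gamma(\tau-\tau')} \,&\le\,
   Ce^{\beta|\kappa|/8}e^{-\beta\Gamma_0(T+\kappa)}
   \,\le\, Ce^{-\beta\Gamma_0T}e^{3\beta|\kappa|/8}~,\\
 e^{-\beta\tau/4}+e^{\beta\tau'/4} \,&\le\,
   C|l|^{-1/2}e^{-\beta T/8}e^{\beta|\kappa|/4}~.
\end{align*}
Proposition~\ref{prop.Psi} therefore gives
\begin{equation}\label{est.Ftilde}
 e^{\bar c\sigma_0T}|\tilde F(\sigma,\tau)| \,\le\,
 C\Bigl(\min(|\zeta|,1)\,e^{-\beta\Gamma_0T}
 + |l|^{-1/2}e^{-\beta T/8}\Bigr)\Theta(\omega)~,
\end{equation}
where $\Theta=\int e^{3\beta|\kappa|/4}|\tilde\psi|\dd\kappa$. By
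\eqref{est.psi}, Plancherel's theorem and Minkowski's inequality,
$\|\Theta\|_{L^2}+\|\Theta\|_{L^\infty}\le C\varepsilon$.

If $\lambda=0$, the first term in \eqref{est.Ftilde} vanishes. Otherwise
$\Gamma_0\ge C^{-1}\min(\omega^2,1)$, and the restriction of that term to
$|\omega|\le1$ has $L^1$ norm at most
\[
 C\varepsilon\int(T^{-1/2}+|\omega|)\,e^{-T\omega^2/C}\dd\omega
 \,\le\, C\varepsilon/T~.
\]
In either case, what remains of the right-hand side of \eqref{est.Ftilde}
has $L^2$ norm at most $C\varepsilon|l|^{-1/2}e^{-T/C}$. By Fourier
inversion, $e^{-\sigma_0(t-\bar cT)}F(t,\xi)$ is the sum of a function of
$t$ bounded by $C\varepsilon/T$ and a function whose $L^2$ norm is at most
$C\varepsilon|l|^{-1/2}e^{-T/C}$. Choosing the favorable sign of
$\sigma_0$, we conclude that
\[
 \int_t^{t+1}|F(t',\xi)|\dd t' \,\le\, \frac{C\varepsilon}{|l|^{1/2}\,T}
 \exp\Bigl(-\frac{|t-\bar cT|}{\sqrt T}\Bigr)~.
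\]
Since ${\rm d}k/|k|$ corresponds to ${\rm d}T$, it follows that for $t\ge1$
\[
 \int_t^{t+1}J(t')\dd t' \,\le\, C\varepsilon e^{-\gamma t}
 + C\varepsilon\int_{T_0}^\infty
 \exp\Bigl(-\frac{|t-\bar cT|}{\sqrt T}\Bigr)\frac{{\rm d}T}T
 \,\le\, \frac{C\varepsilon}{\sqrt t}~.
\]
Indeed, the range $t/2\le\bar cT\le2t$ contributes $O(t^{-1/2})$ to the
last integral, and its complement contributes $O(e^{-\sqrt t/C})$. As
$J\le C\varepsilon$ for $t\le1$, estimate \eqref{est.2D1} now follows from
\eqref{est.IJ}. This proves Theorem~\ref{thm.2D}. \QED

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem.steady}}\label{subsec.steady}

The fields \eqref{def.steady} solve \eqref{eq.MHD} if and only if, for
$1\le j\le q$,
\[
 -c_\pm Ay\cdot\nabla W_j^\pm + c_\mp s_jW_j^\mp \,=\,
 \Delta(\nu_+W_j^\pm+\nu_-W_j^\mp)~.
\]
Fix a unit vector $l_0$, let $l(\tau)=e^{\tau A}l_0$, and put
$X^\pm(\tau)=c_\pm e^{(1-s_j)\tau}\hat W_j^\pm(l(\tau))$. Away from $l=0$,
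the Fourier transform of the system reads
\[
 X' + \mathcal JX + |l|^2\,\VV X \,=\, 0~, \qquad
 \mathcal J \,=\, s_j\begin{pmatrix}1&1\\1&1\end{pmatrix}~,
\]
where $\VV$ is the matrix defined in Section~\ref{subsec.planar}. The
matrix $\mathcal J$ is nonnegative and annihilates
$X_*=(1-\lambda^2)g_j(l_0)(1,-1)^\top$. Since $|l(\tau)|^2$ is integrable
near $-\infty$, the Volterra equation
\[
 X(\tau) \,=\, X_* - \int_{-\infty}^\tau e^{-(\tau-\tau')\mathcal J}\,
 |l(\tau')|^2\,\VV X(\tau')\dd\tau'
\]
can be solved by iteration. Its solution converges to $X_*$ as
$\tau\to-\infty$, which is the required limit. With $|X|=|X^+|+|X^-|$ we
have $|X|'\le-\frac12\nu_0|l|^2|X|$, while $(|l|^2)'\le2|l|^2$. Hence
$|X|\le|X_*|e^{-\nu_0|l|^2/4}$. If $p=1$ then $e^\tau=|l|$, and if $p=2$
then $s_j=1$, so \eqref{def.alpha} holds in both cases. The only derivative
in the transformed system is $\nabla_l\cdot(Al\,\hat W_j^\pm)$. As
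$\hat W_j^\pm$ is integrable, a cut-off near $l=0$ shows that the system is
satisfied on all of $\R^p$ in the sense of distributions. The symmetry of
$g$ makes $V$ and $Y$ real.

In the planar case, the induction equation says that $E'=0$. The constant
$E$ is the mass at the origin of
$\hat E=i\eta l\hat Y+i\partial_l(\hat Y-\lambda\hat V)$, and this mass is
$i(1-\lambda^2)(g(1)-g(-1))$. \QED

\subsection{Proof of Proposition~\ref{prop.Psi}}\label{subsec.propagator}

We shall repeatedly use that $\Gamma\ge-1/4$. The first step is to show
that
\begin{equation}\label{est.Psi0}
 |\Psi(\tau,\tau')| \,\le\, Ce^{\Gamma(\tau-\tau')} \qquad
 \hbox{for all }\tau'\le\tau~.
\end{equation}
Replace $\tanh2\tau$ by $1$ or $-1$ in \eqref{eq.ODE} and drop the last
term. The matrix of the resulting system is $\mathcal B-1$, where
$\mathcal B^2=1+\zeta^2$. If $\vartheta^2=1+\zeta^2$ and
$\Re\vartheta\ge0$, its exponential is
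\[
 e^{\tau(\mathcal B-1)} \,=\, e^{-\tau}\Bigl(\cosh(\tau\vartheta)
 + \frac{\sinh(\tau\vartheta)}\vartheta\,\mathcal B\Bigr)~.
\]
Write $\zeta=\zeta_1+i\zeta_2$ and $Z=(\Re\vartheta)^2$. Separating the
real and imaginary parts of $\vartheta^2=1+\zeta^2$, we get
$Z=\zeta_1^2+Z/(Z+\zeta_2^2)$. Thus $Z\le2$, and then
$Z\le\zeta_1^2+2/(2+\zeta_2^2)$. It follows that
$\Re\vartheta\le(1+Z)/2\le1+\Gamma$. If $|\vartheta|\ge1/2$, then
$|\mathcal B|\le C|\vartheta|$. If $|\vartheta|\le1/2$, the exponential is
bounded by $C(1+\tau)e^{-\tau/2}$. In both cases
$|e^{\tau(\mathcal B-1)}|\le Ce^{\Gamma\tau}$ for $\tau\ge0$.

The set where $|\xi(\tau)|\le R$ is empty or an interval centered at zero,
and the integral of $|\xi(\tau)|^2$ over it is at most $R^2$. The function
$1-|\tanh2\tau|$ is also integrable. Gronwall's lemma thus gives
\eqref{est.Psi0} on each half of this interval. Outside the interval,
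$|X|'\le(1-\frac12\nu_0|\xi|^2)|X|\le-|X|$. Composing at most four
propagators, we obtain \eqref{est.Psi0}.

Now let $L=\min(\tau,-\tau')$. If $L\le0$ or $|\zeta|\ge1$, the proposition
follows from \eqref{est.Psi0}. Otherwise, by \eqref{est.Psi0} again, it is
enough to prove that
\begin{equation}\label{est.PsiL}
 |\Psi(L,-L)| \,\le\, Ce^{2\Gamma L}\bigl(|\zeta|+e^{-3L/4}\bigr)~.
\end{equation}
From here on $\tau$ denotes a variable in $[-L,L]$. Since $|\xi(L)|\le R$,
we have $|\xi(\tau)|^2\le2R^2e^{2(|\tau|-L)}$. The function
$D(\tau)=|\zeta|+|\xi(\tau)|^2$ therefore satisfies
\begin{equation}\label{est.D}
 \int_{-L}^Le^{-3|\tau|/4}D(\tau)\dd\tau \,\le\,
 C\bigl(|\zeta|+e^{-3L/4}\bigr)~.
\end{equation}
Let $X$ solve \eqref{eq.ODE} with $|X(-L)|=1$, so that
$|X(\tau)|\le Ce^{\Gamma(\tau+L)}$. In the coordinates $X_1=X^++X^-$ and
$X_2=X^+-X^-$, the system takes the form
\[
 X_1' \,=\, -(1+\tanh2\tau)X_1+O(D|X|)~, \qquad
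 X_2' \,=\, -(1-\tanh2\tau)X_2+O(D|X|)~.
\]
On $[-L,0]$ the second component is damped at rate at least one. Using
\eqref{est.D}, we get
\[
 |X_2(0)| \,\le\, e^{-L}+C\int_{-L}^0e^\tau D(\tau)e^{\Gamma(\tau+L)}
 \dd\tau \,\le\, Ce^{\Gamma L}\bigl(|\zeta|+e^{-3L/4}\bigr)~.
\]
On $[0,L]$ it is the first component which is damped. Let $\bar X$ be the
vector with coordinates
\[
 \bar X_1(\tau) \,=\, X_1(0)\,e^{-\tau}(\cosh2\tau)^{-1/2}~, \qquad
 \bar X_2(\tau) \,=\, 0~.
\]
Then $|\bar X(\tau)|\le Ce^{\Gamma L-\tau}$, and $\bar X$ solves
\eqref{eq.ODE} up to an error $O(D|\bar X|)$. Applying Duhamel's formula
and \eqref{est.Psi0} to $X-\bar X$, we find
\[
 |X(L)| \,\le\, |\bar X(L)| + Ce^{\Gamma L}|X_2(0)|
 + C\int_0^Le^{\Gamma(L-\tau)}D(\tau)\,e^{\Gamma L-\tau}\dd\tau~.
\]
By \eqref{est.D}, each of the three terms is bounded by the right-hand side
of \eqref{est.PsiL}. \QED

\end{document}
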